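# A convergence criterion for complex multiplicative cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex $b$-adic independent cascade is a sequence of random continuous functions generated by an integrable random vector $W$. Barral, Jin and Mandelbrot gave a sufficient condition for it to converge uniformly to a nontrivial limit. For nonconservative cascades we give a necessary and sufficient condition, assuming no moment beyond the first. When the condition fails, the cascade either tends to $0$ or is unbounded on the survival event, and we determine which. This also characterizes the $L^1$ convergence of complex additive martingales in branching random walks with bounded offspring. Conservative cascades are classified outside one extremal family, which contains no finitely supported law. On the phase boundary we obtain the optimal tail exponent of the supremum norm and, under a variance condition, an integral test for the modulus of continuity of the limit.

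## 1. Introduction

### 1.1. Foreword about the convergence problem

Let $W=(W_0,\dots,W_{b-1})$ be an integrable complex random vector with $\mathbb E\sum_iW_i=1$. Multiplying independent copies of its components along the $b$-adic tree produces random functions $F_n$ on $[0,1]$. For $W\ge0$, the theorem of Kahane and Peyrière [14] and its extensions [9, 16] say exactly when the limit is nontrivial. We look for the corresponding statement for signed or complex weights, in terms of the concave function
$$\varphi_W(p)=-\log_b\mathbb E\sum_{i=0}^{b-1}|W_i|^p .$$
The cascade is called *conservative* if $\sum_iW_i=1$ almost surely.

### 1.2. Some earlier results

Barral, Jin and Mandelbrot [4] proved uniform convergence to a nontrivial Hölder function when $\varphi_W(p)>0$ for some $p\in(1,2]$. In the conservative case any $p>1$ will do. Assuming all positive moments finite, they proved degeneracy or divergence in most other cases. They left open the boundary case where the maximum of $\varphi_W$ is $0$ [4, Remark 2.3(1)]. This boundary separates two of the phases found in [8].

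For the total mass $F_n(1)$, which is the martingale of Biggins [5], Kolesko and Meiners [15] proved convergence on the boundary $\varphi_W(\alpha)=0$, $\alpha\in(1,2)$, under the condition $\mathbb E(|F_1(1)|^\alpha\log_+^{2+\varepsilon}|F_1(1)|)<\infty$. Building on [13], they also proved nonconvergence for $\alpha=2$ under logarithmic moment conditions. Iksanov, Liang and Liu [12] gave criteria for $L^p$ convergence, $p>1$, and singled out the criterion for $L^1$ convergence as a major open problem.

For the functions $F_n$, Madaule, Rhodes and Vargas [17] proved uniform convergence on the boundary for the dyadic cascade with independent Gaussian log-modulus and phase. They obtained a logarithmic modulus of continuity with a nonexplicit exponent. We know of no result for general weights.

### 1.3. Further results for complex $b$-adic cascades

We show that a nonconservative cascade which can survive converges uniformly almost surely if and only if $\varphi_W(p)\ge0$ for some $p\in(0,2)$, and we determine when the limit is nontrivial (Theorem 2.1). This extends the convergence theorem of [17] to all weights. For bounded offspring, it removes the logarithmic moments of [15] and answers the question of [12]. Theorem 2.2 treats conservative cascades. Theorem 2.3 identifies the optimal modulus of continuity on the boundary, which improves [17] even for Gaussian weights.

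On the boundary, the maximal $b$-adic increments need not be summable over the generations, so the argument of [4] is not available. We read the tree in lexicographic order instead. Then $F_n(t)$ is the value of a scalar martingale at a time determined by $t$, plus a sum along the branch leading to $t$. Both terms can be estimated once the cascade is stopped at its large weights.

### 1.4. Organization of the paper

Section 2 contains the construction and the statements. Section 3 proves the assertions about convergence and regularity, and Section 4 those about divergence.

### 1.5. Definitions

Fix $b\ge2$, and let $\mathscr A=\{0,\dots,b-1\}$ and $\mathscr A^*=\bigcup_{n\ge0}\mathscr A^n$. A word $w$ has length $|w|$ and prefixes $w|k$. We write $v\preceq w$ if $v$ is a prefix of $w$, and $v\prec w$ if it is a proper prefix. We write $v<w$ if $v\prec w$, or if $v$ has the smaller letter at the first position where the two words differ. These notations also apply when $w$ is infinite.

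Set $t_w=\sum_kw_kb^{-k}$ and $I_w=[t_w,t_w+b^{-|w|}]$. The supremum norm is denoted by $\|\cdot\|$, and $\omega(f,\delta)=\sup_{|t-s|\le\delta}|f(t)-f(s)|$. Constants $c,C$ may change from line to line.

## 2. Construction of the cascades and main results

### 2.1. Construction

Let $(W(w))_{w\in\mathscr A^*}$ be independent copies of $W=W(\varnothing)$, and put
$$\mathcal F_n=\sigma(W(w):|w|<n),\qquad Q(w)=\prod_{k=1}^{|w|}W_{w_k}(w|k-1).$$
For $n\ge0$, let $F_n$ be the continuous function which vanishes at $0$ and is affine with increment $Q(w)$ on each $I_w$, $w\in\mathscr A^n$. A superscript $[w]$ indicates an object built from the family $(W(wv))_v$. We write
$$m(p)=b^{-\varphi_W(p)}=\mathbb E\sum_i|W_i|^p,\qquad N=\#\{i:W_i\ne0\},\qquad m(0)=\mathbb EN .$$
The value $m(p)=\infty$ is allowed. We have $m(1)\ge1$, with equality if and only if $W\ge0$ almost surely.

Let $\mathscr V=\{\exists n:F_n=0\}$. It is the extinction event of a Galton–Watson process with offspring $N$. We exclude two trivial situations throughout:

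- $\mathbb P(\mathscr V)=1$, in which case $F_n$ eventually vanishes;
- $W$ is almost surely a vector of the canonical basis, in which case $F_n$ concentrates into a single jump.

In particular, either $\mathbb EN>1$, or $N=1$ almost surely and the modulus of the nonzero weight is not identically $1$.

### 2.2. Uniform convergence, degeneracy and divergence

**Theorem 2.1 (Nonconservative case).** *Suppose that $\mathbb P(\sum_iW_i\ne1)>0$. Exactly one of the following cases occurs.*

1. *Either $\varphi_W(p)\ge0$ for some $p\in(1,2)$, or $W\ge0$ and $\sum_i\mathbb E(W_i\log W_i)<0$. Then $F_n$ converges uniformly, almost surely and in $L^1$, to a continuous function $F$. We have $\mathbb EF(1)=1$, and $F\ne0$ almost surely on $\mathscr V^c$.*
2. *The condition in (1) fails, and $\varphi_W(p)\ge0$ for some $p\in(0,1]$. Then $\|F_n\|\to0$ almost surely.*
3. *$\varphi_W<0$ on $(0,2)$. Then $\sup_n|F_n(1)|=\infty$ almost surely on $\mathscr V^c$.*

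*Moreover, if $\alpha\in(1,2)$ and $\varphi_W(\alpha)\ge0$, then*
$$\mathbb P\Big(\sup_n\|F_n\|>x\Big)\le Cx^{-\alpha}\qquad(x>0),\tag{2.1}$$
*and consequently $\mathbb E\|F_n-F\|^p\to0$ for $0<p<\alpha$.*

For the next statement, let $N_1=\#\{i:|W_i|=1\}$ and consider the affine maps $A_i(z)=\sum_{k<i}W_k+W_iz$.

**Theorem 2.2 (Conservative case).** *Suppose that $\sum_iW_i=1$ almost surely.*

1. *If $\varphi_W(\alpha)\ge0$ for some $\alpha\ge1$, then $F_n$ converges uniformly almost surely to a function $F$ with $F(1)=1$, and (2.1) holds.*
2. *If $\varphi_W<0$ on $[1,\infty)$ and $\lim_{p\to\infty}\varphi_W(p)<0$, then $F_n$ almost surely diverges in $\mathcal C([0,1])$.*
3. *Suppose that $\varphi_W<0$ on $[1,\infty)$ and $\lim_{p\to\infty}\varphi_W(p)=0$, so that $\max_i|W_i|\le1$ and $\mathbb EN_1=1$. Consider the conditions:*

   *(a) $\mathbb P(N_1=1)<1$;*

   *(b) there is $z\in\mathbb C$ such that, almost surely, $A_i(z)=z$ whenever $|W_i|=1$.*

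   *If either fails, then $F_n$ almost surely diverges in $\mathcal C([0,1])$. If both hold, and for some $\gamma<1$ almost surely no $|W_i|$ lies in $(\gamma,1)$, then $F_n$ converges uniformly almost surely.*

**Remark 2.1.** (1) In every case of convergence, passing to the limit gives the scaling relation $F(t)=F(i/b)+W_iF^{[i]}(bt-i)$ for $t\in I_i$.

(2) The martingale $F_n(1)$ converges in $L^1$ if and only if the cascade is conservative or falls under Theorem 2.1(1). This settles the problem of [12] when the number of children is bounded. Our proofs use that bound.

(3) If $\varphi_W<0$ on $(\alpha,\infty)$, the exponent in (2.1) cannot be increased. See the end of Section 4.3.

(4) Condition (2.4) of [4] is the gap assumption together with a special case of (b), with $z=1/2$. For an example outside it, let $W$ equal $(\mathrm i,-\mathrm i/2,-\mathrm i/2,1)$ or $(1/4,1/4,1/4,1/4)$ with equal probabilities. Here (b) holds with $z=0$.

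(5) The only laws we leave undecided are those of Theorem 2.2(3) which satisfy (a) and (b) but have no gap below $1$. For these, even the convergence of $\max_{|w|=n}|Q(w)|$ to $0$ depends on the fine behavior of the law near modulus $1$; compare [6].

### 2.3. Modulus of continuity on the phase boundary

**Theorem 2.3.** *Let $\alpha>1$, with $\alpha<2$ if the cascade is not conservative. Suppose that*
$$m(\alpha)=1,\qquad \mathbb E\sum_i|W_i|^\alpha\log|W_i|=0,\qquad \mathbb E\sum_i|W_i|^\alpha\log^2|W_i|<\infty .$$
*Let $f$ be a positive function increasing to $\infty$. Almost surely on $\mathscr V^c$,*
$$\limsup_{n\to\infty}\Big(\frac{\sqrt n}{f(n)}\Big)^{1/\alpha}\omega(F,b^{-n})=
\begin{cases}0&\text{if }\sum_n\frac1{nf(n)}<\infty,\\[2pt] \infty&\text{if }\sum_n\frac1{nf(n)}=\infty.\end{cases}$$

**Remark 2.2.** Thus, on $\mathscr V^c$, we have $\omega(F,\delta)=O((\log1/\delta)^{-\theta})$ exactly when $\theta<1/(2\alpha)$. In the notation of [17], $\alpha=1/\gamma$ and this threshold is $\gamma/2$. The range obtained there is $\theta<\gamma(1-\eta)/2$, for an unspecified $\eta\in(0,1)$.

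## 3. Proofs of the convergence results and of Theorem 2.3

We begin with the standard zero-one law. Call an event $B$ *inherited* if $B=\bigcap_{i:W_i\ne0}B^{[i]}$ almost surely. Such an event contains $\mathscr V$ up to a null set, and $\mathbb P(B)$ is a fixed point of $x\mapsto\mathbb Ex^N$. So if $\mathbb EN>1$, either $\mathbb P(B)=1$ or $B=\mathscr V$ almost surely.

When $m(\alpha)=1$, let $(S_n)$ be the random walk started at $0$ with step law $\mathbb E\sum_i|W_i|^\alpha\delta_{-\log|W_i|}$. By induction, it satisfies the many-to-one formula
$$\mathbb E\sum_{|w|=n}|Q(w)|^\alpha g\big((-\log|Q(w|k)|)_{k\le n}\big)=\mathbb E\,g\big((S_k)_{k\le n}\big),\qquad g\ge0.\tag{3.1}$$
The step law is not $\delta_0$. Otherwise all nonzero weights would have modulus $1$ and $\mathbb EN=1$, which was excluded.

Now fix $\alpha>0$ with $m(\alpha)\le1$. For $\lambda\ge1$, put $q(w)=|Q(w)|/\lambda$ and
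$$\mathcal T=\{w:q(v)\le1\text{ for all }v\preceq w\},\qquad \mathcal L=\{wi:w\in\mathcal T,\ i\in\mathscr A,\ wi\notin\mathcal T\}.$$
Define
$$a(w)=\max\big(q(w),\max_iq(wi)\big)\,\mathbf 1_{\{wi\in\mathcal T\text{ for all }i\}},\qquad e(w)=\sum_{i:\,wi\in\mathcal L}q(wi).$$
Note that $a(w)\in[0,1]$ is $\mathcal F_{|w|+1}$-measurable. Finally, let
$$D_l=\sup_{u\in\mathscr A^{\mathbb N}}\sum_{k\ge l}a(u|k),\qquad R_l=\sum_{|w|\ge l}e(w).$$

The next two lemmas are proved in Section 3.4. Their constants do not depend on $\lambda$.

**Lemma 3.1.** *We have $\mathbb P(\mathcal L\ne\varnothing)\le\mathbb E\sum_{w\in\mathcal L}q(w)^\alpha\le\lambda^{-\alpha}$. For every $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that, for all $v\in\mathscr A^*$,*
$$\mathbb E\Big(\sum_{w\succeq v}a(w)^{\alpha+\varepsilon}\,\Big|\,\mathcal F_{|v|}\Big)\le C_\varepsilon\, q(v)^\alpha.\tag{3.2}$$

**Lemma 3.2.** *For every integer $r>\alpha$, we have $\mathbb ED_0^r\le C\lambda^{-\alpha}$ and $\lim_{l\to\infty}\mathbb ED_l^r=0$.*

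### 3.1. Proofs of Theorem 2.1(1), (2) and of (2.1)

Steps 1 to 3 show that $F_n$ converges uniformly and satisfies (2.1) whenever $m(\alpha)\le1$ with $1\le\alpha<2$.

*Step 1: decomposition.* Let $\xi(w)=\sum_iW_i(w)-1$, a centered variable. We have
$$F_{n+1}-F_n=\sum_{|w|=n}Q(w)h_w,$$
where $h_w(t)=(F_1^{[w]}-F_0)(b^{|w|}(t-t_w))$ on $I_w$, $h_w=0$ to the left of $I_w$, and $h_w=\xi(w)$ to its right. Since $|\xi(w)|\le\|h_w\|\le1+\sum_i|W_i(w)|$,
$$q(w)|\xi(w)|\le q(w)\|h_w\|\le(b+1)(a(w)+e(w))\qquad(w\in\mathcal T).\tag{3.3}$$
Indeed, if $w$ has a child in $\mathcal L$, the largest of the numbers $q(w),q(wi)$ is attained at such a child.

Set $G_n=\lambda^{-1}\sum_{w\in\mathcal T,\,|w|<n}Q(w)h_w$. On $\{\mathcal L=\varnothing\}$ we have $F_n=F_0+\lambda G_n$ for all $n$. Fix $l\ge0$. For $n\ge l$ and $u\in\mathscr A^{\mathbb N}$, put
$$X(w)=\lambda^{-1}Q(w)\xi(w)\mathbf 1_{\{w\in\mathcal T\}},\qquad J_n(u)=\sum_{l\le|w|<n,\ w<u}X(w).$$
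Let $u$ be a $b$-adic expansion of $t\in[0,1]$. If $w$ is not a prefix of $u$, then $h_w(t)=\xi(w)\mathbf 1_{\{w<u\}}$. So only the prefixes of $u$ contribute to $G_n(t)-G_l(t)-J_n(u)$, and (3.3) gives
$$\|G_n-G_l\|\le\|J_n\|+2(b+1)(D_l+R_l).\tag{3.4}$$
This step does not use the restriction on $\alpha$.

*Step 2: two maximal inequalities.* Put
$$\eta_l=\mathbb E\Big(\sum_{|w|\ge l}a(w)^2+D_l^2+R_l\Big).$$
Apply (3.2) with $\varepsilon=2-\alpha$, Lemma 3.2 with $r=2$, and the inequality $q\le q^\alpha$ on $\mathcal L$. This gives
$$\eta_0\le C\lambda^{-\alpha},\qquad\lim_{l\to\infty}\eta_l=0.\tag{3.5}$$

Fix $n$ and let $\mathcal H_w=\sigma(W(v):|v|<n,\ v<w)$. The variables $Q(w)$ and $\mathbf 1_{\{w\in\mathcal T\}}$ are $\mathcal H_w$-measurable, and $W(w)$ is independent of $\mathcal H_w$. Hence the $X(w)$ with $l\le|w|<n$, listed in the order $<$, form a finite sequence of martingale differences. Each $J_n(u)$ is one of its partial sums.

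Write $X=X'+X''$, where $X'(w)$ and $X''(w)$ are obtained from $X(w)\mathbf 1_{\{e(w)=0\}}$ and $X(w)\mathbf 1_{\{e(w)>0\}}$ by subtracting their conditional expectations given $\mathcal H_w$. Let $U$ be the largest modulus of a partial sum of the $X'(w)$, and let $V=\sum|X''(w)|$. Then $\|J_n\|\le U+V$. By Doob's $L^2$ inequality and (3.3),
$$\mathbb EU^2\le4(b+1)^2\,\mathbb E\sum_{|w|\ge l}a(w)^2,\qquad\mathbb EV\le2(b+1)\,\mathbb ER_l .$$
Let $\Phi(x)=x^2$ on $[0,1]$ and $\Phi(x)=2x-1$ on $[1,\infty)$. This function is increasing, convex and $2$-Lipschitz, and $\Phi(U+V)\le U^2+2V$. Thus $\mathbb E\Phi(\|J_n\|)\le C\eta_l$ for every $n\ge l$.

We now return to the filtration $(\mathcal F_n)$. For each $u$, the sequence $(J_n(u))_{n\ge l}$ is a martingale. The norm $\|J_n\|$ is a supremum over a fixed countable set of words $u$, so $\Phi(\|J_n\|)$ is a submartingale. Doob's weak inequality, Markov's inequality and (3.4) yield
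$$\mathbb P\Big(\sup_{n\ge l}\|G_n-G_l\|>\delta\Big)\le C\delta^{-2}\eta_l\qquad(0<\delta\le1).\tag{3.6}$$

*Step 3: removing the truncation.* By (3.5) and (3.6), $(G_n)$ is almost surely a Cauchy sequence. Hence $F_n$ converges uniformly almost surely on $\{\mathcal L=\varnothing\}$. This event has probability at least $1-\lambda^{-\alpha}$, and $\lambda$ is arbitrary. Taking $l=0$ and $\delta=1$, we also get
$$\mathbb P\Big(\sup_n\|F_n\|>2\lambda\Big)\le\mathbb P(\mathcal L\ne\varnothing)+C\eta_0\le C\lambda^{-\alpha},$$
which proves (2.1).

*Step 4: identification of the limit.* We use the classical criterion for $W\ge0$ and $\mathbb EN>1$ [14, 9, 16]. If $\sum_i\mathbb E(W_i\log W_i)<0$, then $F_n(1)$ is uniformly integrable; otherwise $F_n(1)\to0$ almost surely. The $L\log L$ condition of [16] follows here from the first inequality, because $b$ is finite.

Assume the condition in (1). By Jensen's inequality, it cannot hold if $N=1$ almost surely, so $\mathbb EN>1$. Steps 1 to 3 apply, with $\alpha=p$ or with $\alpha=1$. The variables $\|F_n\|$ are uniformly integrable: by (2.1) in the first case, and because $\|F_n\|=F_n(1)$ in the second. So $\mathbb E\|F_n-F\|\to0$ and $\mathbb EF(1)=1$. The inherited event $\{F=0\}$ therefore coincides with $\mathscr V$ almost surely.

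Assume the condition in (2). Suppose first that $m(\alpha)\le1$ for some $\alpha\in(0,1)$. By (3.2) with $\varepsilon=1-\alpha$, the sum $\sum_w|Q(w)|$ is almost surely finite on $\{\mathcal L=\varnothing\}$, hence almost surely finite. Then $\|F_n\|\le\sum_{|w|=n}|Q(w)|\to0$.

Otherwise $m(1)=1$, so $W\ge0$. Also $\mathbb EN>1$, since $N=1$ would give $m(1/2)\le1$. The classical criterion gives $\|F_n\|=F_n(1)\to0$. ∎

### 3.2. Proof of convergence in Theorem 2.2

(1) Here $\xi=0$, so $J_n=0$. On $\{\mathcal L=\varnothing\}$, inequality (3.4) reads $\|F_n-F_l\|\le2(b+1)\lambda D_l$. By Lemma 3.2, $D_l$ decreases to $0$ almost surely, and $\mathbb P(D_0>1)\le C\lambda^{-\alpha}$. We conclude as in Step 3.

(3) Let $A_i^{[v]}$ be the affine maps attached to $W(v)$. For $w\in\mathscr A^n$, put $A_w=A_{w_1}^{[\varnothing]}\circ\dots\circ A_{w_n}^{[w|n-1]}$. Conservativity gives $F_n(t_w)=A_w(0)$. For every $z\in\mathbb C$,
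$$A_w(z)-z=\sum_{k=1}^nQ(w|k-1)\big(A_{w_k}^{[w|k-1]}(z)-z\big).\tag{3.7}$$
Take $z$ as in (b). The terms whose weight $W_{w_k}(w|k-1)$ has modulus $1$ vanish. The $j$th remaining term has modulus at most $(b+2|z|)\gamma^{j-1}$. So $\sup_n\|F_n\|$ is bounded by a deterministic constant $C$, and
$$\|F_{n+k}-F_n\|\le(C+1)\max_{|w|=n}|Q(w)|.$$

As in [4], the descendants of a word reached through weights of modulus $1$ form a critical Galton–Watson tree, which is almost surely finite by (a). By induction on $j$, only finitely many products $Q(w)$ have at most $j$ factors of modulus less than $1$. Hence $\max_{|w|=n}|Q(w)|\to0$, and $(F_n)$ is a Cauchy sequence. ∎

### 3.3. Proof of Theorem 2.3

Here $\mathbb EN>1$, and the walk $S$ is centered with finite positive variance. We use two results stated in Hu [11]. The first is the classical bound
$$\mathbb P\Big(\min_{k\le n}S_k\ge-x\Big)\le C(1+x)n^{-1/2}\qquad(x\ge0).\tag{3.8}$$
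The second is the divergence half of [11, Theorem 1.1], applied to the branching random walk $-\alpha\log|Q(w)|$. It says that if $g\uparrow\infty$ and $\sum_n1/(ng(n))=\infty$, then almost surely on $\mathscr V^c$,
$$\max_{|w|=n}|Q(w)|^\alpha>g(n)/\sqrt n\quad\text{for infinitely many }n.\tag{3.9}$$
Besides our hypotheses, that theorem requires $\mathbb E(Y\log_+^2Y+\widetilde Y\log_+\widetilde Y)<\infty$, where $Y=\sum_i|W_i|^\alpha$ and $\widetilde Y=\sum_i|W_i|^\alpha\log_+(|W_i|^{-\alpha})$. This holds because $Y\le b\max_i|W_i|^\alpha$ and $\widetilde Y\le b$.

Suppose that $\sum1/(nf(n))<\infty$, or equivalently $\sum_j1/f(2^j)<\infty$. We have $\omega(F,b^{-n})\le4\max_{|w|=n}|Q(w)|\,\|F^{[w]}\|$. Condition on $\mathcal F_n$ and use (2.1), (3.1) and (3.8):
$$\mathbb P\big(\omega(F,b^{-n})>x,\ \mathcal L=\varnothing\big)\le Cx^{-\alpha}\,\mathbb E\sum_{w\in\mathcal T,\,|w|=n}|Q(w)|^\alpha\le\frac{C(1+\log\lambda)}{x^{\alpha}\sqrt n}.$$
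For $n=2^j$ and $x^\alpha=\delta f(2^j)2^{-j/2}$, these bounds are summable in $j$. By the Borel–Cantelli lemma and monotonicity, almost surely on $\{\mathcal L=\varnothing\}$ we have $\omega(F,b^{-n})^\alpha\le\sqrt2\,\delta f(n)/\sqrt n$ for all large $n$. Let $\delta\to0$ and $\lambda\to\infty$.

Suppose now that the series diverges, and fix $K>0$. Let $w^n$ be the first word of $\mathscr A^n$ maximizing $|Q|$, and put
$$B_n=\{|Q(w^n)|^\alpha>Kf(n)/\sqrt n\},\qquad B_n'=B_n\cap\{|F^{[w^n]}(1)|\ge1/2\}.$$
Since $\mathbb EF(1)=1$, we have $c=\mathbb P(|F(1)|\ge1/2)>0$. For $n\ge l$,
$$\mathbb P\Big(\bigcup_{k\ge l}B_k'\,\Big|\,\mathcal F_n\Big)\ge c\,\mathbf 1_{B_n}.$$
By (3.9) and Lévy's zero-one law, $B_n'$ occurs infinitely often, almost surely on $\mathscr V^c$. The increment of $F$ over $I_{w^n}$ is $Q(w^n)F^{[w^n]}(1)$. So the upper limit is at least $K^{1/\alpha}/2$, and $K$ is arbitrary. ∎

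### 3.4. Proofs of Lemmas 3.1 and 3.2

The truncation and the ladder argument in the first proof follow [15], which draws on [2, 7].

**Proof of Lemma 3.1.** The sum of $q(w)^\alpha$ over $\{w\in\mathcal L:|w|\le n\}\cup(\mathcal T\cap\mathscr A^n)$ is a supermartingale started at $\lambda^{-\alpha}$. Since $q>1$ on $\mathcal L$, the first assertion follows.

For (3.2), note that
$$\sum_{w\succeq v}a(w)^{\alpha+\varepsilon}\le2\sum_{w\succeq v,\,w\in\mathcal T}q(w)^{\alpha+\varepsilon}.$$
We may assume that $v\in\mathcal T$ and $q(v)=e^{-x}>0$. If $m(\alpha)<1$, the last sum has conditional expectation at most $q(v)^\alpha/(1-m(\alpha))$. If $m(\alpha)=1$, by (3.1) its conditional expectation is $q(v)^\alpha H(x)$, where
$$H(x)=\sum_{n\ge0}\mathbb E\Big(e^{-\varepsilon(x+S_n)};\ \min_{k\le n}S_k\ge-x\Big).$$
Splitting each path at the first time it attains its minimum gives
$$H(x)=H(0)\sum_{j\ge0}\mathbb E\big(e^{-\varepsilon(x+S_j)};\ S_j\ge-x,\ S_j<S_k\text{ for all }k<j\big).$$
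The strict descending ladder heights form a possibly terminating renewal process. Their expected number in an interval of length $1$ is therefore uniformly bounded, and the last sum is at most $C\sum_{k\ge0}e^{-\varepsilon k}$.

By time reversal,
$$H(0)=\sum_{n\ge0}\mathbb E\Big(e^{-\varepsilon S_n};\ S_n=\max_{k\le n}S_k\Big)=\sum_{j\ge0}\theta^j,$$
where $\theta=\mathbb E(e^{-\varepsilon S_\sigma};\sigma<\infty)$ and $\sigma=\inf\{n\ge1:S_n\ge0\}$. If $\mathbb P(S_1>0)>0$, then $\theta<1$. Otherwise $\theta=\mathbb P(S_1=0)<1$. So $H$ is bounded. ∎

Suprema of sums along branches are studied in [1, 18] and also appear in [17]. Here the summand at a word depends on the weights of its children, which may have no moment beyond order $\alpha$, and we need the sharp dependence on $\lambda$. We adapt the expansion behind Khas'minskii's lemma.

**Proof of Lemma 3.2.** Let $\varepsilon=1-\alpha/r$ and $K=bC_\varepsilon$. If $a(v)>0$, then $q(vi)\le a(v)$ for all $i$. Applying (3.2) to the children of $v$, we get
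$$a(v)^\varepsilon\,\mathbb E\Big(\sum_{w\succ v}a(w)^{\alpha+\varepsilon}\,\Big|\,\mathcal F_{|v|+1}\Big)\le Ka(v)^{\alpha+\varepsilon}.$$
By induction on $j\ge0$,
$$\mathbb E\sum_{v_1\prec\dots\prec v_j\prec w}a(v_1)^\varepsilon\cdots a(v_j)^\varepsilon\,a(w)^{\alpha+\varepsilon}\le K^{j+1}\lambda^{-\alpha}.$$
Multiply by $(2K)^{-j}$ and sum over $j$:
$$\mathbb E\sum_wa(w)^{\alpha+\varepsilon}\prod_{v\prec w}\Big(1+\frac{a(v)^\varepsilon}{2K}\Big)\le2K\lambda^{-\alpha}.$$
Put $T(w)=\sum_{v\prec w}a(v)^\varepsilon$. Since $a\le1$, the product is at least $\exp(T(w)/(4K))$. Therefore
$$\mathbb E\sum_wa(w)^{\alpha+\varepsilon}(2+T(w))^{2r-2}\le C\lambda^{-\alpha}.\tag{3.10}$$

Next, set
$$\pi(w)=\frac{a(w)^\varepsilon}{(2+T(w))^2}\le\frac1{1+T(w)}-\frac1{1+T(w)+a(w)^\varepsilon}.$$
By telescoping, the $\pi(w)$ have sum at most $1$ along any branch. We have $a=\pi\cdot a^{\alpha/r}(2+T)^2$, so Jensen's inequality along each branch gives
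$$D_l^r\le\sum_{|w|\ge l}a(w)^{\alpha+\varepsilon}(2+T(w))^{2r-2}.$$
Both assertions now follow from (3.10). ∎

## 4. Proofs of the divergence results

We use the two statements below, whose proofs are postponed to Section 4.3. The lemma is a form of the principle that a solution of a smoothing equation forces the existence of a characteristic exponent; see [9, 3]. Part (1) of the proposition is essentially classical. The point of part (2) is that it covers $m(2)=1$ with no further assumption.

**Lemma 4.1.** *Let $\psi:[0,\infty)\to[0,1]$ be nondecreasing and positive on $(0,\infty)$, with $\psi(0)=\psi(0+)=0$. Suppose that*
$$\psi(s)\ge\mathbb E\Big(1-\prod_i\big(1-\psi(s|W_i|)\big)\Big)\qquad(s>0).\tag{4.1}$$
*If the index $p=\liminf_{s\to0}\log\psi(s)/\log s$ is finite, then $m(p)\le1$.*

**Proposition 4.1.** *Suppose that $\mathbb EN>1$.*

1. *If $m>1$ on $(0,\infty)$ and $\mathbb P(\max_i|W_i|>1)>0$, then $\sup_w|Q(w)|=\infty$ almost surely on $\mathscr V^c$.*
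2. *If $m>1$ on $(0,2)$, then $\sum_w|Q(w)|^2=\infty$ almost surely on $\mathscr V^c$.*

### 4.1. Proof of Theorem 2.1(3)

Write $Z_n=F_n(1)$, $\xi=\xi(\varnothing)$ and $d_n=Z_{n+1}-Z_n=\sum_{|w|=n}Q(w)\xi(w)$.

*The case $N=1$ almost surely.* Then $\log|Z_n|$ is a random walk whose steps are not identically $0$. Its mean exists in $[-\infty,\infty)$. The mean is nonnegative, since otherwise $m(p)<1$ for small $p$. Hence $\limsup|Z_n|=\infty$.

*The case $\mathbb EN>1$ and $m(2)=\infty$.* By Proposition 4.1(1), $M_n=\max_{|w|=n}|Q(w)|$ is unbounded on $\mathscr V^c$. Since $\xi$ is not constant, there is $c>0$ with $\mathbb P(|\xi-z|\ge c)\ge c$ for all $z\in\mathbb C$. Condition on $\mathcal F_n$ and on all the $\xi(w)$, $|w|=n$, except that of one maximizing word. This gives
$$\mathbb P(|d_n|\ge cM_n\mid\mathcal F_n)\ge c.$$
By the conditional Borel–Cantelli lemma, $(d_n)$ is almost surely unbounded on $\mathscr V^c$, and so is $(Z_n)$.

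*The case $\mathbb EN>1$ and $m(2)<\infty$.* Put
$$v_n^2=\mathbb E(|d_n|^2\mid\mathcal F_n)=\mathbb E|\xi|^2\sum_{|w|=n}|Q(w)|^2.$$
By Proposition 4.1(2), it suffices to show that $\sum v_n^2<\infty$ almost surely on $\{\sup|Z_n|<\infty\}$. The argument is of the type used by Gundy [10].

Write $\xi=\xi'+\xi''$, with both parts centered, $\xi'$ bounded and $\mathbb E|\xi''|^2\le\mathbb E|\xi|^2/16$. The corresponding parts of $d_n$ satisfy $\mathbb E(|d_n'|^4\mid\mathcal F_n)\le Cv_n^4$ and $\mathbb E(|d_n''|^2\mid\mathcal F_n)\le v_n^2/16$. By the Cauchy–Schwarz and Chebyshev inequalities, for a large constant $\kappa$,
$$\mathbb E\big(|d_n|^2\mathbf 1_{\{|d_n|>\kappa v_n\}}\mid\mathcal F_n\big)\le\Big(\frac18+\frac{2\sqrt C}\kappa\Big)v_n^2\le\frac{v_n^2}4.\tag{4.2}$$
It follows that $\mathbb P(|d_n|\ge v_n/2\mid\mathcal F_n)\ge1/(2\kappa^2)$. As in the previous case, $(v_n)$ is then almost surely bounded on $\{\sup|Z_n|<\infty\}$.

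For $K\ge1$, let $\tau=\inf\{n:\max(|Z_n|,v_n)>K\}$ and $s_n=\mathbb E\sum_{k<n\wedge\tau}v_k^2<\infty$. We have
$$|Z_{n\wedge\tau}|^2\le2K^2(1+\kappa)^2+2\sum_{k<n\wedge\tau}|d_k|^2\mathbf 1_{\{|d_k|>\kappa v_k\}}.$$
Taking expectations and using (4.2) gives $1+s_n\le2K^2(1+\kappa)^2+s_n/2$. So $(s_n)$ is bounded, and $\sum v_k^2<\infty$ almost surely on $\{\tau=\infty\}$. Let $K\to\infty$. ∎

### 4.2. Proof of divergence in Theorem 2.2

Here $\mathbb P(\mathscr V)=0$ and $\mathbb EN>1$. For $0<p<1$ we have $\sum_i|W_i|^p\ge1$, strictly when $N\ge2$. So $m>1$ on $[0,\infty)$ in cases (2) and (3).

Uniform convergence implies the inherited event $B=\{\max_{|w|=n}|Q(w)|\to0\}$. If $\mathbb P(\max_i|W_i|>1)>0$, then $\mathbb P(B)=0$ by Proposition 4.1(1). If $\mathbb EN_1>1$, or if $N_1=1$ almost surely, then with positive probability some infinite branch carries only weights of modulus $1$. Thus $\mathbb P(B)<1$, and so $\mathbb P(B)=0$. This proves (2) and the necessity of (a).

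Assume now the hypotheses of (3), and suppose that (b) fails. Let $g_k(z)=s_k+\zeta_kz$, $k\ge1$, be independent random isometries with law $\mathbb E\sum_i\mathbf 1_{\{|W_i|=1\}}\delta_{A_i}$. Put $U_n=g_1\circ\dots\circ g_n(0)$. We claim that $\mathbb E|U_n|^2\ge2cn$ for some $c>0$ and all large $n$.

If $\mathbb E\zeta_1=1$, then $\zeta_1=1$ almost surely and $U_n=s_1+\dots+s_n$. So $\mathbb E|U_n|^2\ge n\,\mathbb E|s_1|^2$, which is positive because (b) fails.

Otherwise, choose $z$ with $\mathbb Eg_1(z)=z$. As in (3.7), $g_1\circ\dots\circ g_n(z)-z$ is a sum of $n$ orthogonal terms, each with second moment $\mathbb E|g_1(z)-z|^2>0$. It differs from $U_n$ by at most $2|z|$. The claim follows.

Since $|U_n|\le bn$, we deduce that $\mathbb P(|U_n|^2>cn)\ge c/(b^2n)$. Let $Y_n$ count the words $w\in\mathscr A^n$ with $|Q(w)|=1$ and $|F_n(t_w)|^2>cn$. Then $\mathbb EY_n=\mathbb P(|U_n|^2>cn)$. Also $Y_n$ is at most the size of the $n$th generation of a critical Galton–Watson process, so $\mathbb EY_n^2\le1+n\operatorname{Var}N_1$. Setting $\Theta=\sup_n\sup_{s,t}|F_n(t)-F_n(s)|$, we obtain
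$$\mathbb P(\Theta>\sqrt{cn})\ge\mathbb P(Y_n>0)\ge\frac{(\mathbb EY_n)^2}{\mathbb EY_n^2}\ge c'n^{-3}.$$

Suppose that $\Theta<\infty$ almost surely. Since $\Theta\ge\max_i|W_i|\Theta^{[i]}$, the function $\psi(s)=\mathbb P(s\Theta>1)$ satisfies the hypotheses of Lemma 4.1, with index at most $6$. This contradicts $m>1$. The event $\{\Theta<\infty\}$ is inherited, so $\Theta=\infty$ almost surely. ∎

### 4.3. Proofs of Lemma 4.1 and Proposition 4.1

**Proof of Lemma 4.1.** Fix $K,\delta>0$. Let $\mu_K$ be the restriction to $[-K,K]$ of the measure $\mathbb E\sum_{i:W_i\ne0}\delta_{-\log|W_i|}$. The function $L(x)=-\log\psi(e^{-x})$ is nondecreasing, and $\liminf_{x\to\infty}L(x)/x=p$.

For $x_i\in[0,1]$ we have $1-\prod(1-x_i)\ge(1-\max x_i)^b\sum x_i$. Hence (4.1) and $\psi(0+)=0$ provide $x_0$ such that
$$\int e^{-(L(x+y)-L(x))}\,\mu_K(dy)\le1+\delta\qquad(x\ge x_0).\tag{4.3}$$
Choose $r_j\to\infty$ with $L(r_j+K)/r_j\to p$. By monotonicity and the definition of $p$, we have $L(r_j+y)/r_j\to p$ uniformly in $|y|\le K$. Therefore
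$$\frac1{r_j-x_0}\int_{x_0}^{r_j}\big(L(x+y)-L(x)\big)\,dx=\frac1{r_j-x_0}\Big(\int_{r_j}^{r_j+y}L-\int_{x_0}^{x_0+y}L\Big)\longrightarrow py .$$
Average (4.3) over $[x_0,r_j]$, then apply Jensen's inequality and Fatou's lemma. This gives $\int e^{-py}\mu_K(dy)\le1+\delta$. Let $K\to\infty$ and $\delta\to0$. ∎

**Proof of Proposition 4.1.** The finiteness of each quantity is an inherited event. So it suffices to rule out almost sure finiteness.

(1) Suppose that $Q^*=\sup_w|Q(w)|$ is almost surely finite. Since $Q^*\ge\max_i|W_i|Q^{*[i]}$, the function $\psi(s)=\mathbb P(sQ^*>1)$ satisfies (4.1). Choose $\rho>1$ with $c=\mathbb P(\max_i|W_i|>\rho)>0$. Then $\psi(\rho^{-n})\ge c^n$, so the index $p$ is finite. Lemma 4.1 gives $m(p)\le1$, a contradiction.

(2) Suppose that $\Sigma=\sum_w|Q(w)|^2$ is almost surely finite, and let $\psi(s)=1-\mathbb Ee^{-s^2\Sigma}$. The identity $\Sigma=1+\sum_i|W_i|^2\Sigma^{[i]}$ gives
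$$1-\psi(s)=e^{-s^2}\,\mathbb E\prod_i\big(1-\psi(s|W_i|)\big).$$
So (4.1) holds. Since the last expectation tends to $1$ as $s\to0$, for small $s$ we even have
$$\psi(s)\ge\frac{s^2}2+\mathbb E\Big(1-\prod_i\big(1-\psi(s|W_i|)\big)\Big).\tag{4.4}$$
In particular, the index is at most $2$. As $m>1$ on $[0,2)$, Lemma 4.1 shows that the index equals $2$ and that $m(2)\le1$. Thus $\psi(s)\le s^{3/2}$ for small $s$, and $m(2)=1$ by continuity.

Let $S$ be the walk associated with $\alpha=2$. By monotone convergence,
$$-\infty<\mathbb E\sum_i|W_i|^2\log|W_i|=\lim_{p\uparrow2}\frac{m(2)-m(p)}{2-p}\le0 .$$
So $S_1$ is integrable and $\mathbb ES_1\ge0$. The time $\tau=\inf\{n:S_n<0\}$ then has infinite mean, since otherwise Wald's identity would give $\mathbb ES_\tau\ge0$.

Choose $\delta>0$ such that, for $s\le\delta$, (4.4) holds, $b\psi(s)\le1$ and $b\psi(s)^2\le s^2/4$. Put
$$h=(\psi-b\psi^2)\mathbf 1_{[0,\delta]}\ge0.$$
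In (4.4), discard the factors with $s|W_i|>\delta$ and use
$$1-\prod_i(1-x_i)\ge\sum_ix_i-\sum_{i<j}x_ix_j\ge\sum_i(x_i-bx_i^2).$$
This yields
$$h(s)\ge\frac{s^2}4+\mathbb E\sum_ih(s|W_i|)\qquad(0\le s\le\delta).$$
Iterating from $s=\delta$ and using (3.1), we find
$$h(\delta)\ge\frac{\delta^2}4\,\mathbb E\sum_w|Q(w)|^2\mathbf 1_{\{|Q(v)|\le1\text{ for all }v\preceq w\}}=\frac{\delta^2}4\sum_{n\ge0}\mathbb P(\tau>n)=\infty,$$
a contradiction. ∎

Finally, we justify Remark 2.1(3). In that situation $m(p)>m(\alpha)$ for $p>\alpha$, so $\mathbb P(\max_i|W_i|>1)>0$. Also $Q^*\le2\sup_n\|F_n\|<\infty$ almost surely. By the argument for (1), the function $\mathbb P(sQ^*>1)$ has a finite index $p$ with $m(p)\le1$. Hence $p\le\alpha$, and (2.1) fails for every exponent larger than $\alpha$.
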